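\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Nucleation barriers in convex domains for the cubic-to-tetragonal phase transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the scaling of the minimal energy of a martensitic inclusion of volume $V$ for the cubic-to-tetragonal phase transformation in every convex cone and in every convex body of bounded eccentricity. At a face, a convex edge or a convex corner the energy of a large inclusion is of order $V^{7/9}$, $V^{4/5}$ or $V^{9/11}$, and the position of the habit planes decides which. This settles the cases of faces, edges and the octant, which were left open in [Bella, Goldman: Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 715--724]. For curved cones every exponent between $4/5$ and $9/11$ occurs.
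\end{abstract}

\section{Introduction}
In this note we study how the shape of a specimen affects the energy needed to nucleate martensite in it. For the geometrically linear model of the cubic-to-tetragonal phase transformation, we prove matching upper and lower bounds in convex domains. They are expressed through one explicit geometric quantity.

The specimen occupies an open set $\Omega\subset\R^3$. The three variants of martensite have stress-free strains $e^{(1)},e^{(2)},e^{(3)}$ (see Section~\ref{secmod}), and the austenite has stress-free strain $0$. An inclusion of volume $V$ is described by
\begin{equation}\label{adm}
\chi_i\in BV(\Omega,\{0,1\}),\qquad \chi_1+\chi_2+\chi_3\le 1,\qquad \int_\Omega \chi_1+\chi_2+\chi_3\dx=V .
\end{equation}
With $e(u):=\frac12(\nabla u+\nabla^t u)$, its energy is the sum of an interfacial and an elastic term,
\[
E[\chi]:=\sum_{i=1}^3\int_\Omega|\nabla\chi_i|+\inf_{u\in H^1(\Omega,\R^3)}\int_\Omega\Big|e(u)-\sum_{i=1}^3\chi_ie^{(i)}\Big|^2\dx .
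\]
The nucleation barrier is governed by
\[
\cE(V):=\inf\{E[\chi]:\ \chi\text{ satisfies }\eqref{adm}\}.
\]

For $V\ge1$, Kn\"upfer, Kohn and Otto \cite{KKO} proved that $\cE(V)\sim V^{9/11}$ in the whole space. Bella and Goldman \cite{BG} proved that $\cE(V)\sim V^{7/9}$ in a corner which can be cut off by a habit plane. They conjectured the exponent $9/11$ for faces and edges. They also noted the upper bound $V^{4/5}$ for the octant and its edges, and left the lower bound open. The obstacle is that the proof in \cite{KKO} uses the Fourier transform in $\R^3$.

Our first result answers these questions. Let $\cN$ be the set of the six habit directions. By a \emph{polyhedral cone} we mean a nonempty intersection of finitely many open half-spaces whose boundaries contain the origin. This includes $\R^3$, half-spaces, wedges and corners. The \emph{index} of such a cone $\Omega$ is
\[
k:=\min_{n\in\cN}\dim\big(\overline\Omega\cap n^\perp\big)\in\{0,1,2\}.
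\]

\begin{theorem}\label{thcone}
Let $\Omega$ be a polyhedral cone of index $k$. Then $\cE(V)\sim V^{2/3}$ for $V\le1$, while for $V\ge1$
\[
\cE(V)\sim V^{\frac{7+k}{9+k}}=\begin{cases}V^{7/9}&\text{if }k=0,\\ V^{4/5}&\text{if }k=1,\\ V^{9/11}&\text{if }k=2.\end{cases}
\]
\end{theorem}

The corners of \cite{BG} have index $0$. Every half-space has index $2$, even if its boundary is a habit plane. A wedge has index $1$ if a habit plane meets its closure exactly along the edge, and index $2$ otherwise. The octant has index $1$, so the bound $V^{4/5}$ is optimal. There is also an open set of corners which offer no gain in scaling over the bulk. For instance, a corner containing the three positive coordinate half-axes in its interior has index $2$.

Theorem~\ref{thcone} is a special case of a general formula. Let $\mu\in(0,1)$. We call an open convex set $\Omega$ \emph{$\mu$-thick} if either it is bounded and contains a ball $B(x_0,\mu\operatorname{diam}\Omega)$, or it contains a cone $\bigcup_{t>0}B(x_0+ta,\mu t)$ with $|a|=1$. For $n\in\cN$ and $h>0$ we define the \emph{lens}
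\[
L_n(x,h):=\{x+y:\ |y|_{n,h}<1\},\qquad |y|_{n,h}:=\frac{|y\cdot n|}{h}+\frac{|y-(y\cdot n)n|}{h^{4/3}},
\]
and we set
\[
v(h):=\inf\{|\Omega\cap L_n(x,h)|:\ x\in\Omega,\ n\in\cN\},\qquad H(V):=\sup\{h>0:\ v(h)<V\}.
\]
Thus $H(V)$ measures the thickest lens, centered in the specimen, which occupies a volume $V$ of it. Our main result is the following.

\begin{theorem}\label{thmain}
Let $\Omega$ be open, convex and $\mu$-thick, and let $0<V\le|\Omega|/2$. Then, with constants depending only on $\mu$,
\[
\cE(V)\sim\begin{cases}V^{2/3}&\text{if }V\le1,\\ V\,H(V)^{-2/3}&\text{if }V\ge1.\end{cases}
\]
\end{theorem}

The formula covers curved boundaries and, because the constants are uniform, finite specimens.

\begin{corollary}\label{cor}
Let $1\le V\le|\Omega|/2$. The following hold with constants independent of $V$ and $\ell$.
\begin{enumerate}
\item[(i)] Let $\Omega$ be an open convex cone. If $\overline\Omega\cap n^\perp=\{0\}$ for some $n\in\cN$, then $\cE(V)\sim V^{7/9}$. Otherwise $V^{4/5}\les\cE(V)\les V^{9/11}$. For every $\gamma\in[\frac45,\frac9{11}]$ there is a convex cone with $\cE(V)\sim V^\gamma$.
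\item[(ii)] Let $\Omega=\ell P$, where $P$ is a bounded open convex polyhedron, and let $k$ be the least index of the tangent cones at its vertices. Then
\[
\cE(V)\sim\begin{cases}V^{7/9}&\text{if }k=0,\\ \min(V^{4/5},\ell^{1/3}V^{2/3})&\text{if }k=1,\\ \min(V^{9/11},\ell^{4/3}V^{1/3})&\text{if }k=2.\end{cases}
\]
\item[(iii)] If $\Omega$ is a ball of radius $\ell$, then $\cE(V)\sim\min(V^{9/11},\ell^{1/3}V^{2/3})$.
\item[(iv)] If $\Omega$ is a finite union of open half-spaces, such as a re-entrant wedge or the exterior of a convex polyhedral cavity, then $\cE(V)\sim V^{9/11}$.
\end{enumerate}
\end{corollary}

Apart from (iv), we do not treat non-convex domains. Thin specimens such as wires and films are also outside the scope of Theorem~\ref{thmain}.

Besides \cite{KKO,BG}, the closest earlier work is that of Tribuzio and Zemas \cite{TZ}. They found the scaling law in a half-space for a two-well model without gauge invariance. In that model the exponent drops when the boundary is orthogonal to the rank-one direction. Theorem~\ref{thcone} shows that no orientation of a half-space has this effect for the cubic-to-tetragonal transformation. Other nucleation problems in the whole space are treated in \cite{KK,KO,RT1}. The different roles of faces, edges and corners in nonlinear elasticity without interfacial energy are studied in \cite{BKS,BK}.
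\\

The formula in Theorem~\ref{thmain} can be guessed from the construction of \cite{KKO}. Consider a self-accommodating inclusion of thickness $h$ and radius $b$, parallel to a habit plane. Per unit volume it costs $h^{-2/3}$ for the branching of twins and $(h/b)^2$ for the tilt of its faces. These terms balance when $b=h^{4/3}$. Intersecting the lens with $\Omega$ reduces its volume and keeps the same cost per unit volume. The main point of the theorem is that the free boundary cannot be exploited in any better way.

We prove the lower bound in real space, in two steps. The first step shows that if the energy is much smaller than $Vh^{-2/3}$, then the stress-free strain does not average out on the scale $h$. Here we use a rigidity result of Capella and Otto \cite{CO2}, the covering argument of \cite{BG}, and a local identity for $\det e(u)$. The idea of excluding fine mixtures of all three variants through a triple product comes from \cite{CO1,CO2,KKO}; see also \cite{Sim}. The second step replaces the Fourier argument. The compatibility equations, which also underlie the decompositions into functions of one variable in \cite{DM,CO1,CO2}, single out six combinations of first derivatives of the averaged strain. Each is almost constant along one family of habit planes. We estimate them on the plane sections of $\Omega$ and then integrate over all scales larger than $h$. The displacement never has to be extended across $\partial\Omega$.
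\\

\textbf{Notation} We write $f\les g$ if $f\le Cg$, and $f\sim g$ if $f\les g\les f$. In Sections~\ref{secmod}--\ref{secup} the constant $C$ depends only on $\mu$. In Section~\ref{secex} it may depend on the cone or polyhedron considered. We write $B_r:=B(0,r)$, $t_+:=\max(t,0)$ and $a\odot b:=\frac12(a\otimes b+b\otimes a)$. Repeated indices are not summed. For $\varphi\in C_c^\infty(B_1)$ we set $\varphi^r(x):=r^{-3}\varphi(x/r)$. We fix $\rho\in C^\infty_c(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and write $f_r:=f*\rho^r$.

\section{The model}\label{secmod}

As in \cite{KKO,BG}, the stress-free strains are
\[
e^{(1)}:=\operatorname{diag}(-2,1,1),\qquad e^{(2)}:=\operatorname{diag}(1,-2,1),\qquad e^{(3)}:=\operatorname{diag}(1,1,-2),
\]
and $\cN$ consists of the vectors
\[
\begin{array}{lll}
b_{12}:=\frac1{\sqrt2}(1,1,0),& b_{31}:=\frac1{\sqrt2}(1,0,1),& b_{23}:=\frac1{\sqrt2}(0,1,1),\\[6pt]
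b_{21}:=\frac1{\sqrt2}(-1,1,0),& b_{13}:=\frac1{\sqrt2}(1,0,-1),& b_{32}:=\frac1{\sqrt2}(0,-1,1).
\end{array}
\]
We will use the twinning relations
\begin{equation}\label{twin}
e^{(1)}-e^{(2)}=6\,b_{12}\odot b_{21},\qquad e^{(1)}-e^{(3)}=-6\,b_{31}\odot b_{13},
\end{equation}
and the habit plane relations
\begin{equation}\label{habit}
\tfrac13e^{(1)}+\tfrac23e^{(2)}=A,\qquad \tfrac13e^{(1)}+\tfrac23e^{(3)}=-A,\qquad A:=2\,b_{23}\odot b_{32}.
\end{equation}
Signed permutations of the coordinates preserve the energy, up to relabeling the variants, and act transitively on the six planes $n^\perp$. Given $\chi$, we set
\[
M:=\{\chi_1+\chi_2+\chi_3=1\},\qquad \sigma:=\sum_{i=1}^3\chi_ie^{(i)},
\]
and extend $\sigma$ by zero outside $\Omega$. The field $\sigma$ is diagonal and trace-free, and $\det\sigma=-2\chi_M$.
\\

From now on $\Omega$ is open, convex and $\mu$-thick, and $D:=\operatorname{diam}\Omega\in(0,\infty]$. For finite $t\in[0,D]$ we define
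\[
T_tx:=x+\frac tD(x_0-x)\quad\text{if }D<\infty,\qquad T_tx:=x+ta\quad\text{if }D=\infty .
\]
For $x\in\Omega$ we have $|\partial_tT_tx|\le1$, and by convexity
\begin{equation}\label{push}
B(x,s)\subset\Omega\quad\Longrightarrow\quad B\big(T_tx,(1-t/D)s+\mu t\big)\subset\Omega .
\end{equation}
For $h\ge1$ we have $|y|_{n,h}\le\sqrt2|y|/h$, so $B(x,h/2)\subset L_n(x,h)$. Taking $t=\min(h,D)/4$ in \eqref{push}, we obtain for $x\in\Omega$ and $h\ge1$ that
\begin{equation}\label{inball}
\Omega\cap L_n(x,h)\ \text{ contains a ball of radius }\ \tfrac\mu4\min(h,D).
\end{equation}

\begin{lemma}\label{lmv}
The function $v$ is nondecreasing, $v(\lambda h)\le\lambda^4v(h)$ for $\lambda\ge1$, and
\begin{equation}\label{growth}
v(\lambda h)\ge\frac{\mu\lambda}{16}\,v(h)\qquad\text{if }\lambda\ge2\text{ and }1\le\lambda h\le D.
\end{equation}
If $1\le V\le|\Omega|/2$, then $H=H(V)$ satisfies $v(H)=V$, $\frac12\le H\le2D$ and $H\les V^{1/3}$.
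\end{lemma}

\begin{proof}
Monotonicity is clear. The homothety with center $x\in\Omega$ and ratio $\lambda^{-4/3}$ maps $\Omega\cap L_n(x,\lambda h)$ into $\Omega\cap L_n(x,h)$. Hence $v(\lambda h)\le\lambda^4v(h)$, and in particular $v$ is continuous.

For \eqref{growth}, let $t:=\lambda h/8$ and $z_j:=T_tx+2jhn$, where $j$ is an integer with $0\le 2jh<\mu t$. There are at least $\mu\lambda/16$ such points. They lie in $\Omega$ by \eqref{push}, and $|z_j-x|_{n,\lambda h}\le\sqrt2/4$. Since $|\cdot|_{n,\lambda h}\le\frac12|\cdot|_{n,h}$, the disjoint lenses $L_n(z_j,h)$ lie in $L_n(x,\lambda h)$. This proves \eqref{growth}.

Finally, $v(h)\le|L_n(0,h)|=\frac{2\pi}3h^{11/3}$ gives $H\ge\frac12$. If $D<\infty$, then $D^3\ge|\Omega|\ge2$ and $v(2D)=|\Omega|>V$, so $H\le 2D$. If $D=\infty$, then $H<\infty$ by \eqref{inball}. Continuity gives $v(H)=V$, and then \eqref{inball} gives $H\les V^{1/3}$.
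\end{proof}

\section{Lower Bound}\label{seclow}

This section contains the proof of the lower bound in Theorem~\ref{thmain}. Fix $\chi$ satisfying \eqref{adm} with $V\le|\Omega|/2$, and fix $u\in H^1(\Omega,\R^3)$. Let $g:=e(u)-\sigma$ in $\Omega$ and $g:=0$ outside. We write
\[
E(U):=\int_U|g|^2\dx+\sum_{i=1}^3\int_U|\nabla\chi_i|,\qquad E:=E(\Omega),\qquad f(x,r):=\frac{|M\cap B(x,r)|}{|B_r|}.
\]
The central estimate is the following: there are $c_0\in(0,1)$ and $C_0>0$, depending only on $\mu$, such that
\begin{equation}\label{key}
V\le C_0\Big(h^{2/3}E+\frac{V^2}{v(h)}\Big)\qquad\text{for all }1\le h\le c_0D .
\end{equation}
It rests on three lemmas. The first is due to Capella and Otto.

\begin{lemma}\label{lmCO}
There is a universal $K\ge4$ such that, if $B(x,Kr)\subset\Omega$ and $\frac1{10}\le f(x,r)\le\frac9{10}$, then
\[
E(B(x,Kr))\ges\max(r^2,r^{7/3}).
\]
\end{lemma}

For $r\ge1$ this is \cite[Theorem 1, part i)]{CO2}, in the rescaled form given in \cite[Lemma 1]{BG}. For $r\le1$ it is the relative isoperimetric inequality in $B(x,r)$.

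The second lemma says that martensite of low energy has a nonzero average strain.

\begin{lemma}\label{lmmicro}
There is a universal $\theta\in(0,\frac13]$ such that, if $R\ge1$, $B(x,4R)\subset\Omega$ and $f(x,R)\ge\frac12$, then
\[
R^3\les R^{2/3}E(B(x,4R))+\int_{B(x,3R)}|\sigma_{\theta R}|^2 .
\]
\end{lemma}

The third lemma bounds the average strain from above, and it is here that the shape of $\Omega$ enters. We use the open convex sets $\Omega_r:=\{x:\overline{B(x,r)}\subset\Omega\}$.

\begin{lemma}\label{lmmacro}
If $1\le h\le\mu D/12$, then
\[
\int_{\Omega_{3h}}|\sigma_h|^2\les h^{2/3}E+\frac{V^2}{v(h)} .
\]
\end{lemma}

We first deduce the lower bound from these lemmas, using a variant of the covering in \cite{BG}. Suppose that $R>0$, $\Lambda\ge K$, and that for each $x\in\Omega$ we are given a point $z(x)$ with
\begin{equation}\label{target}
B(z(x),KR)\subset\Omega,\qquad |z(x)-x|\le\Lambda R .
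\end{equation}
We claim that there are at most countably many balls $B(x_i,r_i)$ with $r_i\le R$ such that
\begin{enumerate}
\item the balls $B(x_i,Kr_i)$ are pairwise disjoint and lie in $\Omega$;
\item $V\les\Lambda^3\sum_ir_i^3$;
\item for each $i$, either $f(x_i,r_i)=\frac34$, or else $r_i=R$, $x_i\in z(\Omega)$ and $f(x_i,R)>\frac34$.
\end{enumerate}
To see this, let $x\in\Omega$ be a point of density one of $M$. Choose $s_0\in(0,R]$ with $B(x,Ks_0)\subset\Omega$ and $f(x,s_0)>\frac34$. For $t\in[0,1]$ let
\[
y_t:=(1-t)x+tz(x),\qquad s_t:=(1-t)s_0+tR.
\]
By convexity $B(y_t,Ks_t)\subset\Omega$, and $|y_t-x|\le t\Lambda R\le\Lambda s_t$. Choose $t$ with $f(y_t,s_t)=\frac34$ if there is one. Otherwise choose $t=1$; then $f(y_1,s_1)>\frac34$ by continuity. As $x$ varies, the chosen balls $\overline{B(y_t,\Lambda s_t)}$ cover almost all of $M$ and have bounded radii. Vitali's covering lemma gives a disjoint subfamily whose five-fold enlargements cover almost all of $M$. This proves the claim.

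We apply the claim twice. The first time we arrange that $f(z(x),R)<\frac34$ for all $x$. If $D=\infty$, we take $R$ large, $z(x):=T_{KR/\mu}x$ and $\Lambda:=K/\mu$. If $D<\infty$, we take $R:=\mu D/(10K)$ and $\Lambda:=10K/\mu$. Since
\[
\int_{\R^3}f(z,R)\,\mathrm{d}z=V\le\tfrac12|\Omega|<\tfrac34\big(\tfrac9{10}\big)^3|\Omega|=\tfrac34|T_{D/10}\Omega|,
\]
some $z\in T_{D/10}\Omega$ has $f(z,R)<\frac34$, and we let $z(x):=z$ for all $x$. In both cases \eqref{target} follows from \eqref{push}, and only the first alternative in property 3 occurs. Lemma~\ref{lmCO} and the subadditivity of concave powers give
\begin{equation}\label{rough}
E\ges\sum_i\max(r_i^2,r_i^{7/3})\ges\max(V^{2/3},V^{7/9}).
\end{equation}
This settles the case $V\le1$.

The second application proves \eqref{key} with $c_0:=\theta\mu/K\le\mu/12$. Given $1\le h\le c_0D$, we take $R:=h/\theta$, $z(x):=T_{KR/\mu}x$ and $\Lambda:=K/\mu$. In the first alternative of property 3, Lemma~\ref{lmCO} gives $r_i^3\les h^{2/3}E(B(x_i,Kr_i))$. In the second we apply Lemma~\ref{lmmicro} and note that $B(x_i,3R)\subset\Omega_R\subset\Omega_{3h}$. Summing over $i$ yields
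\[
V\les\sum_ir_i^3\les h^{2/3}E+\int_{\Omega_{3h}}|\sigma_h|^2 ,
\]
and \eqref{key} follows from Lemma~\ref{lmmacro}.

Now let $V\ge1$. Set $H:=H(V)$, $\lambda:=\max(2,32C_0/\mu)$ and $h:=2\lambda H\ge1$. If $h\le c_0D$, then \eqref{growth} gives $v(h)\ge2C_0v(2H)\ge2C_0V$. The last term of \eqref{key} can then be absorbed, and
\[
E\ges Vh^{-2/3}\sim VH^{-2/3}.
\]
If $h>c_0D$, then $H\ges D\ge V^{1/3}$, and \eqref{rough} gives $E\ges V^{7/9}\ges VH^{-2/3}$. This is the lower bound in Theorem~\ref{thmain}. We still have to prove Lemmas~\ref{lmmicro} and~\ref{lmmacro}.

\begin{proof}[Proof of Lemma~\ref{lmmicro}]
We replace $u$ by $R^{-1}u(x+R\,\cdot)$ and $\chi$ by $\chi(x+R\,\cdot)$, and keep the same letters. With $\delta:=R^{-1/3}\le1$, the quantity $R^{-7/3}E(B(x,4R))$ becomes
\[
\eps:=\delta^{-2}\int_{B_4}|g|^2+\delta\sum_{i=1}^3\int_{B_4}|\nabla\chi_i| .
\]
We must show that $1\les\eps+\|\sigma_\theta\|_{L^2(B_3)}^2$ for a suitable $\theta$, and we may assume $\eps\le1$. All constants in this proof are universal and independent of $\theta\in(0,\frac13]$.

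\emph{Step 1: the mollified displacement.} The standard estimates for convolutions and the Sobolev embedding give
\begin{equation}\label{moll}
\|\sigma_\delta-\sigma\|_{L^1(B_3)}\les\eps,\qquad \|g_\delta\|_{L^4(B_3)}\les\|g_\delta\|_{H^1(B_3)}\les\delta^{-1}\|g\|_{L^2(B_4)}\le\eps^{1/2}.
\end{equation}
Hence $e(u_\delta)=\sigma_\delta+g_\delta$ is bounded in $L^4(B_3)$. By Korn's inequality in $L^4$, we can subtract an infinitesimal rigid motion from $u_\delta$ to obtain $\tilde w$ with $\|\tilde w\|_{W^{1,4}(B_3)}\les1$. In particular $\|\tilde w-\tilde w_\theta\|_{L^2(B_2)}\les\theta$.

On $B_2$ we have $e(\tilde w_\theta)=(\sigma_\theta)_\delta+(g_\delta)_\theta$. By Korn's inequality in $L^2$, there is an infinitesimal rigid motion $q$ with $\|\tilde w_\theta-q\|_{L^2(B_2)}\les\|\sigma_\theta\|_{L^2(B_3)}+\eps^{1/2}$. The affine map $q$ is then bounded in $L^2(B_2)$, hence in $W^{1,4}(B_2)$. Therefore $w:=\tilde w-q$ satisfies
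\begin{equation}\label{w}
e(w)=\sigma_\delta+g_\delta,\qquad \|w\|_{W^{1,4}(B_2)}\les1,\qquad \|w\|_{L^2(B_2)}\les\theta+\|\sigma_\theta\|_{L^2(B_3)}+\eps^{1/2}.
\end{equation}

\emph{Step 2: the determinant is almost a divergence.} Write $e:=e(w)$ and $\omega:=\frac12\operatorname{curl}w$. The skew part of $\nabla w$ has cofactor matrix $\omega\otimes\omega$, so $\det\nabla w=\det e+\omega\cdot e\,\omega$. As $\sigma_\delta$ is diagonal, this reads
\begin{equation}\label{det}
\det e=\det\nabla w-\sum_i(\partial_iw_i)\,\omega_i^2-\sum_{i\ne j}(g_\delta)_{ij}\,\omega_i\omega_j .
\end{equation}
Moreover $\partial_1\omega_1=\partial_2e_{13}-\partial_3e_{12}$, and likewise after cyclic permutation of the indices. Only off-diagonal entries of $e$ appear here, so $|\partial_i\omega_i|\les|\nabla g_\delta|$ for each $i$.

Fix $\eta\in C_c^\infty(B_2,[0,1])$ with $\eta=1$ on $B_1$. We multiply \eqref{det} by $\eta$ and integrate. In the first term on the right we use
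\[
\int\eta\det\nabla w=-\frac13\int w\cdot(\operatorname{cof}\nabla w)\nabla\eta,
\]
and in the second we integrate by parts in $x_i$. By H\"older's inequality, \eqref{moll} and \eqref{w},
\[
\Big|\int\eta\det e\Big|\les\int_{B_2}|w||\nabla w|^2+|w||\nabla w||\nabla g_\delta|+|g_\delta||\nabla w|^2\les\|w\|_{L^2(B_2)}+\eps^{1/2}.
\]

\emph{Step 3: conclusion.} We have $|\det e-\det\sigma|\les|\sigma_\delta-\sigma|+|g_\delta|+|g_\delta|^3$. By \eqref{moll}, the integral of this over $B_2$ is $\les\eps^{1/2}$. Since $\det\sigma=-2\chi_M$, we find
\[
|B_1|\le2|M\cap B_1|\le\Big|\int\eta\det\sigma\Big|\les\theta+\|\sigma_\theta\|_{L^2(B_3)}+\eps^{1/2}.
\]
For a small universal $\theta$ the first term on the right is absorbed, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmmacro}]
Let $X:=h^{2/3}E+V^2/v(h)$.

\emph{Step 1: an inequality on plane sections.} Let $r\ge h$, let $\Pi$ be an affine plane with normal $n\in\cN$, and let $\nabla'$ be the gradient along $\Pi$. We claim that every smooth function $F$ on $\Pi$ satisfies the Nash-type inequality
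\begin{equation}\label{nash}
\int_{\Pi\cap\Omega_{3r}}F^2\les h^{8/3}\int_{\Pi\cap\Omega_r}|\nabla'F|^2+\frac h{v(h)}\Big(\int_\Pi|F|\Big)^2 .
\end{equation}
For $x\in\Pi\cap\Omega_{3r}$ consider the planar convex set $U(x):=\Pi\cap\Omega_r\cap B(x,h^{4/3})$. By Fubini's theorem there is $t\in(-h,h)$ such that
\[
S:=\Omega\cap L_n(x,h)\cap(\Pi+tn)
\]
has area at least $v(h)/(2h)$. We have $x-tn\in\Omega_{2r}$. So for $y\in S$, the midpoint of $y$ and $x-tn$ lies in $\Omega_r$ by convexity. It also lies in $\Pi$, at distance less than $h^{4/3}/2$ from $x$. Hence $\cH^2(U(x))\ge v(h)/(8h)$.

On a planar convex set $U$, the $L^2$ Poincar\'e inequality for functions of mean zero holds with constant $\operatorname{diam}(U)/\pi$, see \cite{PW}. Thus
\[
\int_{U(x)}F^2\les h^{8/3}\int_{U(x)}|\nabla'F|^2+\frac h{v(h)}\Big(\int_{U(x)}|F|\Big)^2 .
\]
Let $\{x_j\}$ be a maximal $h^{4/3}$-separated subset of $\Pi\cap\Omega_{3r}$. The sets $U(x_j)$ cover $\Pi\cap\Omega_{3r}$ and have bounded overlap. Summing over $j$ gives \eqref{nash}.

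\emph{Step 2: the gradient of the averaged strain.} We claim that for $\varphi\in C_c^\infty(B_1)$ and $r\ge h$,
\begin{equation}\label{grad}
\int_{\Omega_{3r}}|\nabla(\sigma*\varphi^r)|^2\les\frac h{r^3}\,X,
\end{equation}
with a constant depending on $\varphi$. Let $\tau:=\sigma*\varphi^r=\operatorname{diag}(\tau_1,\tau_2,\tau_3)$ and $G:=g*\varphi^r$. In $\Omega_r$ the field $e:=\tau+G$ is the strain of $u*\varphi^r$. For $\{i,j,l\}=\{1,2,3\}$ it therefore satisfies the compatibility equations
\[
\partial_j^2e_{ii}+\partial_i^2e_{jj}=2\partial_i\partial_je_{ij},\qquad \partial_j\partial_le_{ii}=\partial_i(\partial_je_{il}+\partial_le_{ij}-\partial_ie_{jl}).
\]
Since $\tau$ is diagonal, these imply
\begin{equation}\label{compat}
|\partial_j^2\tau_i+\partial_i^2\tau_j|+|\partial_j\partial_l\tau_i|\les|\nabla^2G|\qquad\text{in }\Omega_r .
\end{equation}
For $i<j$ define
\[
F_{ij}^\pm:=\partial_j\tau_i\pm\partial_i\tau_j .
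\]
These six functions determine $\partial_j\tau_i$ for all $i\ne j$. Since $\tau_1+\tau_2+\tau_3=0$, they also determine $\partial_i\tau_i=-\partial_i\tau_j-\partial_i\tau_l$. It is thus enough to bound each $F=F_{ij}^\pm$ in $L^2(\Omega_{3r})$. Using the trace condition again, we compute
\[
\partial_lF=\partial_j\partial_l\tau_i\pm\partial_i\partial_l\tau_j,\qquad (\partial_j\pm\partial_i)F=\big(\partial_j^2\tau_i+\partial_i^2\tau_j\big)\mp\partial_i\partial_j\tau_l .
\]
The two directions of differentiation span a plane $n^\perp$ with $n\in\cN$. By \eqref{compat}, the gradient along this plane satisfies $|\nabla'F|\les|\nabla^2G|$ in $\Omega_r$. Consequently
\[
\int_{\Omega_r}|\nabla'F|^2\les r^{-4}E .
\]
Next, $|F(x)|\les r^{-4}|M\cap B(x,r)|$. Hence $m(t):=\int_{\{x\cdot n=t\}}|F|$ satisfies $\sup m\les V/r^2$ and $\int_\R m\les V/r$, so that $\int_\R m^2\les V^2/r^3$. We apply \eqref{nash} on each plane $\{x\cdot n=t\}$ and integrate in $t$:
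\[
\int_{\Omega_{3r}}F^2\les\frac{h^{8/3}}{r^4}E+\frac h{r^3}\frac{V^2}{v(h)}\le\frac h{r^3}X .
\]
This proves \eqref{grad}.

\emph{Step 3: integration over scales.} Let $r_*:=\mu D/12$ if $D<\infty$, and let $r_*\ge h$ be arbitrary otherwise. For $h\le r\le r_*$ set $Y_r:=T_t$, where $t:=6(r-h)/\mu\le D/2$. Then $Y_h$ is the identity, $Y_r$ is affine with Jacobian at least $\frac18$, and $|\partial_rY_r|\le6/\mu$ on $\Omega$. Since $3h/D\le\mu/2$, we have
\[
(1-t/D)\,3h+\mu t\ge3h+\mu t/2=3r.
\]
So \eqref{push} gives $Y_r(\Omega_{3h})\subset\Omega_{3r}$.

With $\varphi_j(z):=z_j\rho(z)$ we have $\partial_r\rho^r=-\sum_j\partial_j(\varphi_j^r)$. Therefore
\[
\frac{\mathrm d}{\mathrm dr}\big[\sigma_r(Y_rx)\big]=\sum_{j=1}^3\Big[(\partial_rY_rx)_j\,\partial_j\sigma_r-\partial_j(\sigma*\varphi_j^r)\Big](Y_rx).
\]
We integrate from $h$ to $r_*$ and take the norm in $L^2(\Omega_{3h})$. Minkowski's inequality, a change of variables and \eqref{grad} for the four kernels $\rho,\varphi_1,\varphi_2,\varphi_3$ give
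\[
\|\sigma_h\|_{L^2(\Omega_{3h})}\les\|\sigma_{r_*}\|_{L^2(\R^3)}+\int_h^{r_*}\Big(\frac{hX}{r^3}\Big)^{1/2}\mathrm dr\les Vr_*^{-3/2}+X^{1/2}.
\]
If $D=\infty$ we let $r_*\to\infty$. If $D<\infty$, then $v(h)\le|\Omega|\les r_*^3$, so $Vr_*^{-3/2}\les X^{1/2}$. This proves the lemma.
\end{proof}

\section{Upper bound}\label{secup}

We turn to the upper bound in Theorem~\ref{thmain}. Suppose first that $V\le3$. Choose $x\in\Omega$ and $r\le D$ with $|\Omega\cap B(x,r)|=V$. By \eqref{push} with $t=r/2$ we have $r^3\les V$. Filling this set with the first variant and taking $u=0$ gives
\[
\cE(V)\les r^2+V\les V^{2/3}.
\]
This is the required bound, since $H(V)\sim1$ for $1\le V\le3$ by Lemma~\ref{lmv}.

For larger volumes we use the self-accommodating lens of \cite{KKO}, intersected with $\Omega$. Its two halves are filled with twins by means of the next lemma, which is a version of the branching construction of Kohn and M\"uller \cite{KM}. Related constructions with boundary data on the whole boundary appear in \cite{RT2} and, for general domains and with a refinement guided by the distance function, in \cite{CM}. We give a short proof of the form we need.

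\begin{lemma}\label{lmbranch}
Let $U\subset\R^3$ be bounded and open, let $d:=\operatorname{dist}(\cdot,\R^3\setminus U)$, and let $b$ be a unit vector. There are a Lipschitz function $\psi:\R^3\to\R$ and $\zeta\in BV(\R^3,\{0,1\})$, both vanishing outside $U$, such that
\[
\int_U\big|\nabla\psi-(\zeta-\tfrac13)b\big|^2\dx+\int_{\R^3}|\nabla\zeta|\les\int_Ud^{-2/3}\dx
\]
with a universal constant.
\end{lemma}

Assume the lemma for the moment, and let $V\ge3$. Then $H=H(V)>1$, because $v(1)\le2\pi/3<3$. By the definition of $H$ there are $x\in\Omega$ and $n\in\cN$ with $|\Omega\cap L_n(x,\max(1,H/2))|<V$. Enlarging this lens continuously, we find $h\ge\max(1,H/2)$ such that
\[
M:=\Omega\cap L_n(x,h)
\]
has volume exactly $V$. Since $M\ne\Omega$, we have $h\le2D$. By a translation and a cubic symmetry we may assume that $x=0$ and $n=b_{32}$.

By \eqref{inball}, the convex set $M$ contains a ball $B(z,\mu h/8)$. If $\nu$ is the outer normal to $M$, the divergence theorem gives
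\begin{equation}\label{per}
3V=\int_{\partial M}(y-z)\cdot\nu\,\mathrm d\cH^2(y)\ge\frac{\mu h}8\,\cH^2(\partial M).
\end{equation}
Let $M_\pm:=M\cap\{\pm y\cdot n>0\}$ and $d_\pm:=\operatorname{dist}(\cdot,\R^3\setminus M_\pm)\le h$. For $t\ge0$ the sets $\{d_\pm>t\}$ are convex subsets of $M$, so their perimeter is at most $\cH^2(\partial M)$. By the coarea formula and \eqref{per},
\begin{equation}\label{distint}
\cH^2(\partial M_\pm)+\int_{M_\pm}d_\pm^{-2/3}\les\frac Vh\Big(1+\int_0^ht^{-2/3}\,\mathrm dt\Big)\les Vh^{-2/3}.
\end{equation}

Let $(\psi_+,\zeta_+)$ be given by Lemma~\ref{lmbranch} for $(M_+,b_{21})$, and $(\psi_-,\zeta_-)$ for $(M_-,b_{13})$. We define
\[
\chi:=(\zeta_+,1-\zeta_+,0)\ \text{ in }M_+,\qquad \chi:=(\zeta_-,0,1-\zeta_-)\ \text{ in }M_-,\qquad \chi:=0\ \text{ elsewhere},
\]
and
\[
u:=-2\phi\,b_{23}+6\psi_+b_{12}-6\psi_-b_{31},\qquad \phi(y):=h\,(1-|y|_{n,h})_+ .
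\]
Then $\chi$ satisfies \eqref{adm}, and $u$ is Lipschitz and vanishes in $\Omega\setminus M$. By \eqref{twin} and \eqref{habit},
\[
\sigma=A+6(\zeta_+-\tfrac13)\,b_{12}\odot b_{21}\ \text{ in }M_+,\qquad \sigma=-A-6(\zeta_--\tfrac13)\,b_{31}\odot b_{13}\ \text{ in }M_- .
\]
Almost everywhere in $M_\pm$ we have $|\nabla\phi\pm n|\le h^{-1/3}$, and so $|e(-2\phi\,b_{23})\mp A|\le2h^{-1/3}$. It follows that
\[
|e(u)-\sigma|\les h^{-1/3}+\big|\nabla\psi_+-(\zeta_+-\tfrac13)b_{21}\big|\qquad\text{in }M_+,
\]
and the same holds in $M_-$ with $\psi_-,\zeta_-,b_{13}$. Lemma~\ref{lmbranch} and \eqref{distint} now give
\[
E[\chi]\les Vh^{-2/3}+\sum_\pm\Big(\cH^2(\partial M_\pm)+\int_{M_\pm}d_\pm^{-2/3}\Big)\les Vh^{-2/3}\les VH^{-2/3}.
\]
Only Lemma~\ref{lmbranch} is now missing from the proof of Theorem~\ref{thmain}.

\begin{proof}[Proof of Lemma~\ref{lmbranch}]
Let $s$ be the $1$-periodic function with $s(t)=\min(\frac{2t}3,\frac{1-t}3)$ on $[0,1]$. It satisfies $0\le s\le\frac29$. For $j\ge1$ let $\psi_j(x):=2^js(2^{-j}x\cdot b)$, and let $\zeta_j$ be the characteristic function of $\{2^{-j}x\cdot b\in(0,\frac13)+\mathbb Z\}$. Let $\psi_0:=0$ and $\zeta_0:=0$. Then
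\begin{equation}\label{saw}
\nabla\psi_j=(\zeta_j-\tfrac13)b\quad(j\ge1),\qquad |\psi_{j+1}-\psi_j|\le\tfrac49\,2^j\quad(j\ge0).
\end{equation}
The local period of the twins will be of order $p:=d^{2/3}$. For $j\ge0$ we pass from $\psi_j$ to $\psi_{j+1}$ inside the layer $S_j:=\{2^j\le p<2^{j+1}\}$. Only finitely many layers are nonempty.

The function $q_j:=p+\psi_{j+1}-\psi_j$ satisfies $|\nabla q_j|\le2$ almost everywhere in $S_j$. By the coarea formula there is $t_j\in(\frac{13}92^j,\frac{14}92^j)$ such that the perimeter of $\{q_j>t_j\}$ in $\{2^j<p<2^{j+1}\}$ is $\les2^{-j}|S_j|$. We set $(\psi,\zeta):=(0,0)$ on $\{p<1\}$, and in $S_j$ we set
\[
(\psi,\zeta):=\begin{cases}\big(\psi_j-(p-t_j)_+,\ \zeta_j\big)&\text{where }q_j\le t_j,\\[2pt] \big(\psi_{j+1}-(t_j-p)_+,\ \zeta_{j+1}\big)&\text{where }q_j>t_j.\end{cases}
\]
The second expression for $\psi$ minus the first equals $q_j-t_j$, so $\psi$ is the maximum of the two. By \eqref{saw} and the range of the numbers $t_j$, for each $j\geq0$ we have $(\psi,\zeta)=(\psi_j,\zeta_j)$ in a full neighborhood of $\{p=2^j\}$. Thus $\psi$ is Lipschitz, and no new interfaces appear between the layers.

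On $\{p\ge2\}$, \eqref{saw} gives $|\nabla\psi-(\zeta-\frac13)b|\le|\nabla p|\le d^{-1/3}$ almost everywhere. On $U\cap\{p<2\}$ the same quantity is $\les1\les d^{-1/3}$. This bounds the elastic term.

The functions $\zeta_j$ and $\zeta_{j+1}$ each jump only on planes normal to $b$ which are at least $2^j/3$ apart. A segment of length $2^j/4$ starting in $S_j$ stays in
\[
\tilde S_j:=\{\tfrac12\,2^{3j/2}<d<4\cdot2^{3j/2}\}.
\]
Hence the area of these planes inside $S_j$ is $\les2^{-j}|\tilde S_j|$. The sets $\tilde S_j$ have bounded overlap, and $d^{-2/3}\sim2^{-j}$ on $\tilde S_j$. Together with the choice of $t_j$, this gives
\[
\int_{\R^3}|\nabla\zeta|\les\sum_{j\ge0}2^{-j}|\tilde S_j|\les\int_Ud^{-2/3}\dx .\qedhere
\]
\end{proof}

\section{Faces, edges and corners}\label{secex}

We now derive Theorem~\ref{thcone} and Corollary~\ref{cor} from Theorem~\ref{thmain}. Every nonempty open convex cone is $\mu$-thick for some $\mu$. So is every bounded open convex set, with the same $\mu$ for all its dilates. By Lemma~\ref{lmv}, it suffices to find the order of $v(h)$ for $1\le h\le2D$ and to solve $v(H)=V$. By continuity, the infimum defining $v$ may be taken over $x\in\overline\Omega$.

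Let $Q_n(h,b):=\{y:\ |y\cdot n|<h,\ |y|<b\}$. For $h\ge1$ we have
\begin{equation}\label{box}
\tfrac12Q_n(h,h^{4/3})\subset L_n(0,h)\subset Q_n(h,h^{4/3}).
\end{equation}
Let $\Gamma$ be an open convex cone, $\Gamma_n:=\overline\Gamma\cap n^\perp$ and $k_n:=\dim\Gamma_n$. We claim that for $h\les b$,
\begin{equation}\label{conevol}
|\Gamma\cap Q_n(h,b)|\ges h^{3-k_n}b^{k_n},\qquad\text{with $\sim$ in place of $\ges$ if $\Gamma$ is polyhedral.}
\end{equation}
By homogeneity and monotonicity we may assume $h\le b$. The set on the left contains $(\Gamma_n\cap B_{b/2})+(\Gamma\cap B_{h/2})$, and $\Gamma\cap B_{h/2}$ contains a ball of radius $\sim h$. This gives the lower bound. The upper bound is clear if $k_n=2$. If $k_n\le1$, then $n^\perp$ does not meet $\Gamma$, so $y\cdot n$ has a constant sign on $\Gamma$. Write $y\in\Gamma$ as a nonnegative combination of the finitely many generators of $\overline\Gamma$. The coefficients of the generators outside $n^\perp$ are then $\les|y\cdot n|$. Hence $\operatorname{dist}(y,\Gamma_n)\les|y\cdot n|$, and the upper bound follows.

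\begin{proof}[Proof of Theorem~\ref{thcone}]
For any open convex cone $\Omega$ and $x\in\overline\Omega$ we have $x+\Omega\subset\Omega$. Therefore
\begin{equation}\label{vertex}
v(h)=\min_{n\in\cN}|\Omega\cap L_n(0,h)|.
\end{equation}
If $\Omega$ is polyhedral, \eqref{box} and \eqref{conevol} give $v(h)\sim h^{3+k/3}$ for $h\ge1$. Thus $H\sim V^{3/(9+k)}$ and $VH^{-2/3}\sim V^{(7+k)/(9+k)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) If $\overline\Omega\cap n^\perp=\{0\}$, then $|y|\les|y\cdot n|$ on $\Omega$ by compactness, and $v(h)\sim h^3$. If there is no such $n$, then \eqref{box}--\eqref{vertex} give $h^{10/3}\les v(h)\les h^{11/3}$. This proves the first two assertions.

The exponents $4/5$ and $9/11$ occur by Theorem~\ref{thcone}. For the others, fix $\alpha\in(0,1)$ and $n\in\cN$. Choose a basis $a_1,a_2$ of $n^\perp$ with $a_1\cdot n'\ne0$ for all $n'\in\cN\setminus\{n\}$. Let $a_3:=\eps n-a_1$, with $\eps>0$ so small that $a_1\cdot n'$ and $a_3\cdot n'$ have opposite signs for all these $n'$. Consider the convex cone
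\[
\Omega:=\{y_1a_1+y_2a_2+y_3a_3:\ y_1>0,\ y_3>0,\ |y_2|<y_1^\alpha y_3^{1-\alpha}\}.
\]
It contains the open segment between $a_1$ and $a_3$, so it meets $(n')^\perp$ for every $n'\ne n$. By \eqref{conevol}, $|\Omega\cap L_{n'}(0,h)|\sim h^{11/3}$. For $h\geq1$ we have $|\sum_iy_ia_i|_{n,h}\sim(|y_1|+|y_2|)h^{-4/3}+|y_3|h^{-1}$, and hence
\[
|\Omega\cap L_n(0,h)|\sim\int_0^{h^{4/3}}\!\!\int_0^hy_1^\alpha y_3^{1-\alpha}\,\mathrm dy_3\,\mathrm dy_1\sim h^{(10+\alpha)/3}.
\]
Thus $\cE(V)\sim V^{(8+\alpha)/(10+\alpha)}$, and this exponent runs through $(\frac45,\frac9{11})$.

(ii) By the Brunn--Minkowski inequality, $x\mapsto|\Omega\cap L_n(x,h)|^{1/3}$ is concave on $\overline\Omega$. Its minimum is therefore attained at a vertex. If a vertex is placed at the origin and $\Gamma$ is its tangent cone, then $\Gamma\cap B_{c\ell}\subset\ell P\subset\Gamma\cap B_{C\ell}$, with $c,C$ depending only on $P$. By \eqref{box} and \eqref{conevol},
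\[
v(h)\sim h^{3-k}\min(h^{4/3},\ell)^k\qquad\text{for }1\le h\le2D.
\]
Hence $H\sim\max\big(V^{3/(9+k)},(V/\ell^k)^{1/(3-k)}\big)$, which gives the three formulas.

(iii) Let $\Omega=B_\ell$ and $1\le h\le4\ell$. We claim that $v(h)\sim\min(h^{11/3},\ell h^2)$. The upper bound holds because $\Omega\cap L_n(\ell n,h)$ lies in a spherical cap of height at most $h$.

For the lower bound let $x\in\Omega$, $|t|<h/16$ and $y:=(1-\frac h{8\ell})x+tn$. Then $|y|\le\ell-h/16$, so $\Omega\cap(y+n^\perp)$ is a disc of radius at least $\sqrt{\ell h}/4$ containing $y$. The intersection of this disc with $B(y,h^{4/3}/2)$ has area $\ges\min(h^{8/3},\ell h)$. It lies in $L_n(x,h)$, because $|y-x|_{n,h}<\frac12$. Integrating in $t$ proves the claim. Hence $H\sim\max(V^{3/11},(V/\ell)^{1/2})$, and (iii) follows.

(iv) If $\Omega$ is the union of $N$ half-spaces, one of them contains a volume at least $V/N$ of martensite. Restricting $u$ and $\chi$ to it and applying Theorem~\ref{thcone} gives the lower bound. For the upper bound, take the construction of Section~\ref{secup} in $\R^3$. There $u$ and $\chi$ have compact support, so they can be translated into $\Omega$.
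\end{proof}

\end{document}
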